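# Spiral Model: the final density is smooth up to its jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Spiral Model is a cellular automaton on $\mathbb Z^2$ in which particles can only be removed. Toninelli and Biroli proved that its critical density $\rho_c$ is that of oriented site percolation. Assuming a scaling conjecture, they also showed that the final density $\rho_\infty$ jumps at $\rho_c$. We describe this transition without assuming any conjecture. We prove that $\rho_\infty$ is positive and *infinitely differentiable on the closed interval* $[\rho_c,1]$, so the square root singularity of mean-field theory is absent. Below $\rho_c$, its Taylor series gives to all orders the density of a metastable plateau that outlasts any power law. For $\rho\ge\rho_c$, finite size effects and correlations at scale $L$ have order $\exp[-\Theta(L/w_L+L/\xi_\perp)]$, uniformly down to $\rho_c$. Here $w_L$ is the critical width and $\xi_\perp$ the transverse correlation length of oriented percolation. For $\rho<\rho_c$ we determine the speed of emptying up to absolute constants. Finally, for the related Kinetically Constrained Spin Model we show that the Edwards–Anderson parameter is smooth up to its jump and that the four-point susceptibility is bounded at $\rho_c$.

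## 1 Introduction

We study the Spiral Model, a cellular automaton on $\mathbb Z^2$ due to Toninelli, Biroli and Fisher [1, 2]. Each site initially holds a particle with probability $\rho$, independently of the others. At every step a deterministic local rule removes the particles that are not blocked by their neighbours. Those that are never removed are called *frozen*, and their density $\rho_\infty(\rho)$ is the order parameter.

Toninelli and Biroli [1] proved that frozen particles appear at the critical density of oriented site percolation, and that below it the origin is emptied with an exponential tail. Under a conjecture on the anisotropy of oriented percolation, they also proved that $\rho_\infty(\rho_c)>0$ and gave an exponentially large lower bound on a crossover length as $\rho\nearrow\rho_c$.

Our main concern is what accompanies the jump. We prove that all right derivatives of $\rho_\infty$ are finite at $\rho_c$, and that they also govern the system just below $\rho_c$. We then find the order of the logarithm of finite size effects and correlations at and above $\rho_c$. Their decay is stretched exponential at $\rho_c$, and exponential above it, with a correlation length lying between two power laws. We also replace the exponentially small lower bound of [1] on the speed of emptying by its true order. All the results are unconditional.

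The interest of these questions comes from mean-field theory. For bootstrap percolation on trees, the jump is followed by a singularity $(\rho-\rho_c)^\beta$ with $\beta=1/2$, and a susceptibility diverges on the jammed side [4, 5]. Jeng and Schwarz [6] simulated the force-balance models, which they suggest may share the universality class of the Spiral Model. Their data indicate $\beta=1$, and correlations that do not follow a power law at the transition. We prove both properties for the Spiral Model.

Two earlier rigorous works are closest to ours, besides [1]. Hartarsky [8] recovered the value of $\rho_c$ and exponential emptying within a general theory of subcritical bootstrap percolation. Duminil-Copin, Tassion and Teixeira [7] proved box-crossing estimates and anisotropy for critical oriented *bond* percolation. Transferred to sites, these are what the argument of [1] needs to give $\rho_\infty(\rho_c)>0$, so we claim no novelty for that inequality alone. Since we need site percolation and uniformity in $\rho$, we adapt their method in Section 7, with full proofs.

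We borrow several other ideas. Frozen structures built from T-junctions on increasing scales, and the growth of voids, come from [1, 2]. The cost of doubling a void is estimated heuristically in [3]. We use renormalization as in Schonmann [9], the intermediate scale argument of Aizenman and Lebowitz [10], and termwise differentiation as in Russo [11]. Our statement on metastability is modelled on that of Schonmann and Shlosman [12] for the Ising model.

## 2 Setting and notation

### 2.1 The model

For $x=(x_1,x_2)\in\mathbb Z^2$ let $\|x\|$ be the supremum norm, and set $Q_L=\{x:\|x\|\le L\}$. The neighbours of $x$ form four pairs:
$$NE_x=x+\{(0,1),(1,1)\},\qquad SW_x=x-\{(0,1),(1,1)\},$$
$$SE_x=x+\{(1,0),(1,-1)\},\qquad NW_x=x-\{(1,0),(1,-1)\}.$$
A set $F$ *blocks* $x$ if it meets both $NE_x$ and $SW_x$, or both $NW_x$ and $SE_x$. The operator $T$ acts on $\eta\in\{0,1\}^{\mathbb Z^2}$ by removing every particle that the occupied set does not block. Equivalently, $x$ is emptied when some member of
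$$\mathcal I_x=\{NE_x\cup SE_x,\ SE_x\cup SW_x,\ SW_x\cup NW_x,\ NW_x\cup NE_x\}$$
is empty. The rule is monotone and invariant under translations and quarter turns. Connectedness always refers to nearest neighbours. Observe that
$$A\cup\{x\}\ \text{ is connected for every }A\in\mathcal I_x.\tag{2.1}$$

The initial configuration $\eta$ has the Bernoulli law $\mu^\rho$, with expectation $\mathbb E_\rho$. We put $\eta_t=T^t\eta$ and $\eta_\infty=\lim_t\eta_t$. A set is *stable* if it blocks each of its sites. The occupied set of $\eta_\infty$ is the largest stable set occupied in $\eta$.

An *NE path* is a sequence of sites, each lying in the NE pair of the previous one. *SE paths* are defined in the same way.

Let $\eta^L$ equal $\eta$ on $Q_L$ and $1$ elsewhere. Every site outside $Q_L$ lies on a filled row or column and stays occupied. Hence $\eta^L_t=T^t\eta^L$ is the evolution in $Q_L$ with filled boundary conditions. For $t\le\infty$ set
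$$\rho_t(\rho)=\mu^\rho(\eta_t(0)=1),\qquad \rho^L_\infty(\rho)=\mu^\rho(\eta^L_\infty(0)=1).$$
The variable $\eta_t(0)$ depends only on $Q_t$, and $\eta^L$ stops evolving within $|Q_L|$ steps. Therefore
$$\rho_\infty\le\rho_\infty^t\le\rho_t,\qquad \rho_t\le\rho^L_\infty\quad\text{if }t\ge|Q_L|.\tag{2.2}$$

### 2.2 Main issues

Let $\rho_c=\sup\{\rho:\rho_\infty(\rho)=0\}$. We address three questions.

* **The speed of emptying below $\rho_c$.** With $t_E=\inf\{t:\eta_t(0)=0\}$, this is $\gamma(\rho)=\liminf_t-t^{-1}\log\mu^\rho(t_E>t)$.
* **The regularity of $\rho_\infty$ at its jump**, and what remains of the jump just below $\rho_c$.
* **Finite size effects for $\rho\ge\rho_c$.** The *hole* $\mathcal H=\mathcal H(\eta)$ is the connected component of the origin in $\{x:\eta_\infty(x)=0\}$. It is the empty set if the origin is frozen. We consider the four quantities
$$\mu^\rho(\mathcal H\not\subset Q_L),\qquad E(L,\rho),\qquad \rho^L_\infty-\rho_\infty,\qquad \sum_{x\notin Q_L}\mathrm{Cov}\big(\eta_\infty(0),\eta_\infty(x)\big).\tag{2.3}$$
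Here $E(L,\rho)=\mu^\rho(\eta^L_\infty=0\text{ on }Q_{L/4})$ is the probability used in [1] to define the crossover length.

## 3 Results

We begin with oriented site percolation on $\mathbb L=\{(u,k)\in\mathbb Z^2:u+k\text{ even}\}$. A *path* in $\mathbb L$ is a sequence of occupied sites with steps $(\pm1,1)$, and $k$ is called the level. The bijection $x\mapsto(2x_1-x_2,x_2)$ sends occupied NE paths to paths in $\mathbb L$. Let $p_c\in(0,1)$ be the critical density. From [1] (see also [8]) we use the unconditional identity
$$\rho_c=p_c.$$

Let $\pi_n$ be the probability that a path with $n$ steps starts at the origin. For $0<\rho<p_c$ the limit $1/\xi_\parallel=\lim_n-n^{-1}\log\pi_n$ is positive and finite, and $\pi_n\le e^{-n/\xi_\parallel}$ [14]. This length is called $\xi_{OP}$ in [1].

The *right edge* $r_n$ is the largest $u$ such that $(u,n)$ is reached by a path from $(-\infty,0]\times\{0\}$. In this definition the state of the first site is disregarded, so $r_0=0$. Put
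$$M_n=\max_{0\le k\le n}r_k,\qquad w_n=\mathbb E_{p_c}M_n\in[p_c,n]\quad(n\ge1).$$

The *cost* of an increasing event $A$ is $-\log(1-\mu^\rho(A))$. By the FKG inequality, the cost of a union is at most the sum of the costs. For positive even integers $m,n$ we define:

* $V(m,n)$, the cost of a path inside $[0,m]\times[0,n]$ from bottom to top;
* $H(m,n)$, the cost of a path inside the same box from left to right;
* $S(m,n)$, the cost of a path from $[0,m]\times\{0\}$ to level $n$, where $n=\infty$ is allowed.

Subadditivity defines the transverse correlation length (compare [15]):
$$\frac1{\xi_\perp(\rho)}=\lim_{m\to\infty}\frac{S(m,\infty)}{m+2}=\inf_m\frac{S(m,\infty)}{m+2}.\tag{3.1}$$
For $\rho\ge p_c$ we set
$$\Psi(n)=\Psi_\rho(n)=\frac n{w_n}+\frac n{\xi_\perp(\rho)}.$$

Fix any $\bar\rho\in(p_c,1)$ and write $\delta=|\rho-\rho_c|$. The positive constants $c,C$ may change from line to line and depend at most on $\bar\rho$. The following proposition, proved in Section 7, takes the place of the conjecture in [1].

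**Proposition 3.1.** *There is $\varepsilon>0$ such that:*

*(i) $c(N/n)^\varepsilon\le w_N/w_n\le C(N/n)^{1-\varepsilon}$ for $1\le n\le N$;*

*(ii) $\xi_\perp(p_c)=\infty$, and $c\delta^{-\varepsilon}\le\xi_\perp(\rho)\le C\delta^{-1/\varepsilon}$ for $\rho\in(p_c,\bar\rho]$;*

*(iii) for $\rho\in[p_c,\bar\rho]$ and even $m\ge n$,*
$$V(n,8n)\ge c\Psi(n)-C,\qquad S(m,n)\le C\,\frac mn\,\Psi(n).$$

Since $w_n$ is nondecreasing, (i) gives
$$\Psi(n)\ge1,\qquad c(N/n)^\varepsilon\le\Psi(N)/\Psi(n)\le N/n\quad(1\le n\le N).\tag{3.2}$$

We can now state our results. The first concerns the speed, for which the proof in [1] gives the lower bound $\exp(-\xi_\parallel^{2+o(1)})$ as $\rho\nearrow\rho_c$.

**Theorem 3.2.** *There is an absolute constant $c>0$ such that, for all $0<\rho<\rho_c$,*
$$c/\xi_\parallel(\rho)\le\gamma(\rho)\le2/\xi_\parallel(\rho).$$

The second is our main result. Derivatives at the endpoints of an interval are one-sided.

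**Theorem 3.3.** *(i) The function $\rho_\infty$ is infinitely differentiable on $[\rho_c,1]$, with $\rho_\infty(\rho_c)>0$, $\rho_\infty'(\rho_c)>0$ and*
$$\sup_{[\rho_c,1]}|\rho_\infty^{(k)}|\le C^{k+1}(k!)^{2/\varepsilon}\qquad(k\ge0).$$

*(ii) For every $a>0$ there is $b>0$ with the following property. Fix $k\ge1$ and let $\rho\nearrow\rho_c$. Uniformly over integers $L,t\in[\delta^{-a},\exp(\delta^{-b})]$, we have $E(L,\rho)=O(\delta^k)$, and both $\rho^L_\infty(\rho)$ and $\rho_t(\rho)$ equal*
$$\sum_{j=0}^{k-1}\frac{\rho_\infty^{(j)}(\rho_c)}{j!}(\rho-\rho_c)^j+O(\delta^k).$$

Thus $\beta=1$. Below $\rho_c$ the final density is zero, but the system follows the smooth continuation of the jammed branch over lengths and times exceeding every power of $1/\delta$.

**Theorem 3.4.** *Let $\rho\in[\rho_c,\bar\rho]$ and let $L,t\ge1$ be integers.*

*(i) Each of the four quantities in (2.3) lies between $e^{-C\Psi(L)}$ and $Ce^{-c\Psi(L)}$.*

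*(ii) $e^{-C\Psi(t)}\le\rho_t-\rho_\infty\le Ce^{-c\Psi(\lceil\sqrt t\rceil)}$.*

At $\rho_c$ we have $cL^\varepsilon\le\Psi(L)\le CL^{1-\varepsilon}$, so all these quantities decay faster than any power and slower than any exponential. In particular, the volume of the hole has all moments and the correlations are summable. Above $\rho_c$ the decay in (i) is exponential, with a correlation length comparable to $\xi_\perp$.

One expects $w_L\approx L^z$ with $z\simeq0.63$ [1], which would give $\Psi_{\rho_c}(L)\approx L^{0.37}$. We neither prove nor use the existence of this exponent. The two bounds in Theorem 3.4(ii) do not match. We also leave open whether $\rho_\infty$ has an essential singularity at $\rho_c$, as the low temperature Ising free energy does at zero field [13].

## 4 Speed of emptying: proof of Theorem 3.2

### 4.1 Upper bound for $\gamma$

Suppose the origin is the midpoint of an occupied NE path with $2t$ steps. By induction, the sites within $t-s$ steps of the midpoint are occupied at time $s$. Hence $\mu^\rho(t_E>t)\ge\pi_t^2$, which gives $\gamma\le2/\xi_\parallel$.

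### 4.2 Lower bound for $\gamma$

The main tool is a condition under which a void doubles in size. It will be used again in Section 6. Let $W_n=\{0\}\times\{-n,\dots,n\}$.

**Lemma 4.1.** *Let $n\ge2$ be even and let $F$ be a stable set disjoint from $W_n$. If $F\cap Q_{3n}$ contains no NE or SE path with $n/2$ steps, then $F$ is disjoint from $W_{2n}\cup Q_n$.*

We first derive the lower bound from it. Let $G_n$ be the event that $Q_{3n}$ contains no occupied NE or SE path with $n/2$ steps. Then
$$\mu^\rho(G_n^c)\le2|Q_{3n}|\,e^{-n/(2\xi_\parallel)}.\tag{4.1}$$
For $n$ a power of two, call $z$ *$n$-good* if $z+Q_n$ is emptied when all sites outside $z+Q_{7n}$ are filled. Let $f(n)$ be the probability that the origin is not $n$-good.

Since $\rho<\rho_c$, for each fixed power of two $m$ the probability that $\eta^{7n}_\infty$ vanishes on $W_m$ tends to one as $n\to\infty$. If moreover $G_m,G_{2m},\dots,G_n$ occur, the origin is $n$-good by Lemma 4.1. Taking $m$ large and using (4.1), we obtain $f(n)\to0$.

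Next choose 256 sites $z\in16n\mathbb Z^2\cap Q_{128n}$. They are $n$-good independently. Suppose one of them is $n$-good and the translates of $G_n,G_{2n},\dots,G_{256n}$ to that site occur. Lemma 4.1 then empties $z+Q_{256n}\supset Q_{128n}$, using only $z+Q_{768n}\subset Q_{7\cdot128n}$. Thus, for $n$ large depending on $\rho$,
$$f(128n)\le f(n)^{256}+\tfrac14e^{-n/(4\xi_\parallel)}.$$
Consequently, if $2f(n)\le e^{-gn}$ with $g>0$, then $2f(128n)\le e^{-128g'n}$ with $g'=\min\{2g,1/(512\xi_\parallel)\}$. Starting from a large scale at which $f<1/2$, we find arbitrarily large $n$ with
$$f(n)\le e^{-n/(512\xi_\parallel)}.$$

Fix such an $n$. At time $t_0=|Q_{7n}|$, the box $z+Q_n$ is empty for every $n$-good $z$. A site $x$ occupied at time $s+1$ has a neighbour in $NE_x\cup SE_x$ occupied at time $s$. So if $t_E>t_0+t$, there is a sequence of $t$ such steps from the origin whose sites are all occupied at time $t_0$. Each step raises $2x_1+x_2$ by at least one.

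Keep every $(50n)$-th site of the sequence, and cover the $i$-th retained site by $z_i+Q_n$ with $z_i\in2n\mathbb Z^2$. No $z_i$ is $n$-good. Their mutual distances are at least $50n/3-2n>14n$, so these failures are independent. Given $z_i$, there are at most $53^2$ choices for $z_{i+1}$. Hence
$$\mu^\rho(t_E>t_0+t)\le\big(53^2e^{-n/(512\xi_\parallel)}\big)^{\lfloor t/(50n)\rfloor}.$$
Letting $t\to\infty$ and then $n\to\infty$ gives $\gamma\ge1/(25600\,\xi_\parallel)$. $\square$

It remains to prove the lemma. Its first step is a shorter version of the void expansion argument in [1, Section 4.2].

*Proof of Lemma 4.1.* Consider the triangle
$$\Delta=\{x:x_1\le0,\ x_2\le n,\ x_1+x_2\ge-n\},$$
whose right side is $W_n$. Every $y\in F\cap\Delta$ has $y_1<0$. Hence $SE_y\subset\Delta$, and also $NE_y\subset\Delta$ if $y_2<n$.

Suppose $F$ meets $\Delta$. Let $j_0$ be the lowest row in which it does, and let $y^j$ be the rightmost site of $F\cap\Delta$ in row $j$. We show by induction that $y^{j_0},\dots,y^n$ exist, form an NE path, and have SE pairs disjoint from $F$. The last property holds for $y^{j_0}$ by its definition.

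Assume it holds for $y^j$, with $j<n$. By stability $F$ meets $NE_{y^j}$, so $y^{j+1}$ exists and $y^{j+1}_1\ge y^j_1$. One SE neighbour of $y^{j+1}$ lies to its right in row $j+1$, and the other lies to the right of $y^j$ in row $j$. Thus neither is in $F$, and stability forces $F$ to meet $SW_{y^{j+1}}$. This is impossible if $y^{j+1}_1\ge y^j_1+2$. Hence $y^{j+1}\in NE_{y^j}$, completing the induction.

The hypothesis on paths now gives $j_0>n/2$. Applying the same argument to $-\Delta$, we find that $F$ misses the parallelogram
$$\{x:|x_2|\le n/2,\ |x_1+x_2|\le n\}.$$
Its rows are the horizontal segments of half-length $n$ centred at $(-h,h)$, for $|h|\le n/2$.

Apply the argument, rotated by a quarter turn, to each of these segments. All the triangles involved lie in $Q_{3n}$. We conclude that $F$ misses $(h'-h,h'+h)+W_n$ whenever $|h|,|h'|\le n/2$. These segments cover $W_{2n}\cup Q_n$. $\square$

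## 5 Smoothness up to the jump: proof of Theorem 3.3

The proof rests on two facts: holes are emptied from within, and large holes are rare even at $\rho_c$. Note that $\mathcal H(\eta)$ is a decreasing function of $\eta$.

**Lemma 5.1.** *The hole is still emptied if all sites outside it are kept filled. In particular, $\mathcal H(\eta)\subset Q_L$ implies $\mathcal H(\eta^L)=\mathcal H(\eta)$. Moreover, $t_E<\infty$ implies $t_E<|\mathcal H|$.*

*Proof.* If $x\in\mathcal H$ is emptied at time $t\ge1$, some $A\in\mathcal I_x$ is empty at time $t-1$. By (2.1), $A\subset\mathcal H$. The first claim follows by induction on $t$, and the second by monotonicity. Some site of $A$ has emptying time exactly $t-1$, so $\mathcal H$ contains sites with each of the emptying times $0,\dots,t_E$. $\square$

**Lemma 5.2.** *For $\rho\in[\rho_c,\bar\rho]$ and $L\ge1$,*
$$\mu^\rho(\mathcal H\not\subset Q_L)\le Ce^{-c\Psi(L)}\le Ce^{-cL^\varepsilon}.$$

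We prove this lemma at the end of the section.

*Proof of Theorem 3.3(i).* If $\rho_\infty(\rho_c)$ were zero, we would have $\mathcal H=\mathbb Z^2$ almost surely, contrary to Lemma 5.2.

Let $D_L=\{\eta^{L-1}_\infty(0)=1,\ \eta^L_\infty(0)=0\}$, an event depending only on $Q_L$. Since $\rho^0_\infty=\rho$, (2.2) gives
$$\rho_\infty(\rho)=\rho-\sum_{L\ge1}\mu^\rho(D_L).\tag{5.1}$$
By Lemma 5.1, $D_L$ is contained in the decreasing event $B_L=\{\mathcal H\not\subset Q_{L-1}\}$.

The $k$-th derivative of the polynomial $\mu^\rho(D_L)$ is a signed sum of at most $(2|Q_L|)^k$ terms. Each term is the probability of $D_L$ when the states of $k$ given sites are prescribed. For $\rho\in[\rho_c,1]$, such a term is at most the $\mu^{\rho_c}$-probability of $B_L$ given that those sites are empty. This is at most $(1-\rho_c)^{-k}\mu^{\rho_c}(B_L)$. Therefore
$$\Big|\frac{d^k}{d\rho^k}\mu^\rho(D_L)\Big|\le C^{k+1}L^{2k}e^{-cL^\varepsilon}\qquad(\rho_c\le\rho\le1).\tag{5.2}$$

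All the differentiated series in (5.1) thus converge uniformly on $[\rho_c,1]$. The bound on the derivatives follows from $\sup_LL^{2k}e^{-cL^\varepsilon/2}\le C^k(k!)^{2/\varepsilon}$.

Finally, $\rho_\infty(\rho)/\rho$ is the probability that the origin is frozen given that it is occupied. It is nondecreasing in $\rho$, so $\rho_\infty'(\rho_c)\ge\rho_\infty(\rho_c)/\rho_c>0$. $\square$

*Proof of Theorem 3.3(ii).* We may assume $a\le1/2$. Put $\ell=\lfloor\delta^{-a}/8\rfloor$, so that $\delta\ell^2\le1$. If an event $D$ depends on $N$ sites, comparison of the weights of configurations gives
$$\mu^{\rho'}(D)\le e^{C\delta N}\mu^{\rho_c}(D)\qquad(\rho\le\rho'\le\rho_c).\tag{5.3}$$
Applied to each term of the signed sum above, this extends (5.2) to $[\rho,\rho_c]$ for $L\le\ell$.

Each derivative of $\rho^\ell_\infty$ is therefore bounded on $[\rho,\rho_c]$, uniformly in $\delta$. At $\rho_c$ it differs from the corresponding derivative of $\rho_\infty$ by a tail of the series (5.2), which is smaller than any power of $\delta$. Taylor's formula gives the required expansion for $\rho_\infty^\ell(\rho)$.

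Now let $L\ge\delta^{-a}$. By Lemma 5.1, both $\rho^\ell_\infty-\rho^L_\infty$ and $E(L,\rho)$ lie between zero and the probability of $\{\mathcal H(\eta^L)\not\subset Q_\ell\}$.

On this event, add the sites of $\mathcal H(\eta^L)$ one at a time in order of emptying time. By (2.1), as in Lemma 5.1, each connected component formed along the way is emptied even when its complement is kept filled. One addition raises the largest diameter of a component from $d$ to at most $2d+2$. Hence at some stage a component has diameter in $(\ell,2\ell+2]$.

For any site $y$ of that component, the translate by $y$ of $\{\mathcal H(\eta^{2\ell+2})\not\subset Q_{\ell/2}\}$ occurs. This event depends on $O(\ell^2)$ sites. A union bound, (5.3) and Lemma 5.2 give
$$\mu^\rho\big(\mathcal H(\eta^L)\not\subset Q_\ell\big)\le CL^2e^{-c\ell^\varepsilon}.$$
For $L\le\exp(\delta^{-a\varepsilon/2})$ this is smaller than any power of $\delta$, which proves the claims on $\rho^L_\infty$ and $E(L,\rho)$.

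By (2.2), $\rho_t$ lies between $\rho_\infty^t$ and $\rho_\infty^{\lfloor(\sqrt t-1)/2\rfloor}$. The claim on $\rho_t$ follows by using the result with $a/3$ in place of $a$. $\square$

*Proof of Lemma 5.2.* We use the orthogonal coordinates
$$u=2x_1-x_2,\qquad v=x_1+2x_2=(u+5x_2)/2.$$
An NE step changes $(u,v)$ by $(-1,2)$ or $(1,3)$.

For even $n\ge4$, a *frame of size $n$* consists of four occupied paths. One is an NE path in the strip $n\le u\le2n$, from row $x_2=-4n$ to row $x_2=4n$. The others satisfy the three rotated versions of this requirement. The first path runs from $v\le-9n$ to $v\ge9n$.

By Proposition 3.1(iii) and (3.2), frames of all sizes $n,3n,9n,\dots$ exist, except with probability at most
$$4\sum_{j\ge0}e^{-V(3^jn,\,8\cdot3^jn)}\le Ce^{-c\Psi(n)}.$$
We show that in this case $\mathcal H\subset Q_{2n}$. Taking $n=2\lfloor L/4\rfloor$ for $L\ge8$ then proves the lemma.

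Choose one frame of each size, and draw the paths as polygonal lines. Let $P$ be an NE path of the frame of size $m$. It meets the SE path $P^+$ of the next frame that lies in $3m\le v\le6m$. They meet either at a site, or at the centre of a unit square of which they use the two diagonals.

In the first case let $y^+$ be the site of $P$ preceding the meeting point. In the second let $y^+$ be the lower left corner of the square. In both cases $y^+\in P$, the pair $NE_{y^+}$ contains a site of $P^+$, and $v(y^+)\ge3m-3$. This is the T-junction of [1]. Symmetrically, there is $y^-\in P$ with $v(y^-)\le-3m+3$ whose SW pair meets the opposite path $P^-$ of the next frame.

Call the part of $P$ from $y^-$ to $y^+$ its *core*, and define the cores of SE paths by rotation. The cores of $P^\pm$ contain all their sites with $|u|\le9m-3$. The two supporting sites found above have $|u|\le2m+1$, so they belong to these cores. The union of all cores is therefore stable, and hence frozen.

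Since $3n-3>2n$, the four cores of size $n$ traverse the square $\{|u|,|v|\le2n\}$, one on each side of the origin. Any curve from the origin to the exterior of the square meets one of them. A nearest neighbour path that meets a core must contain one of its sites. Hence $\mathcal H\subset\{|u|,|v|\le2n\}\subset Q_{2n}$. $\square$

## 6 Finite size effects: proof of Theorem 3.4

*Proof of the upper bounds in (i).* The first is Lemma 5.2. It implies the second, because the event defining $E(L,\rho)$ forces $\mathcal H\supset Q_{L/4}$. By Lemma 5.1 it also implies the third.

If $2k<\|x\|$, the boxes $Q_k$ and $x+Q_k$ are disjoint. By FKG and monotonicity,
$$0\le\mathrm{Cov}(\eta_\infty(0),\eta_\infty(x))\le(\rho^k_\infty)^2-\rho_\infty^2\le2(\rho^k_\infty-\rho_\infty).$$
Summing over dyadic shells and using (3.2), the fourth quantity is at most
$$C\sum_{j\ge0}4^jL^2\exp(-c2^{j\varepsilon}\Psi(L)).$$
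Since $\Psi(L)\ge cL^\varepsilon$, this is at most $Ce^{-c\Psi(L)}$. $\square$

*Proof of the lower bounds in (i).* Let $n\ge64$ be even, and let $G_n^*(B)$ be the event that $B$ contains no occupied NE or SE path with at least $n/8$ steps. We claim that
$$\mu^\rho(G_n^*(B))\ge e^{-C\Psi(n)}\quad\text{if }B\text{ lies in a translate of }Q_{3n}.\tag{6.1}$$
Indeed, put $h=2\lfloor n/32\rfloor$. Such an NE path joins two consecutive rows with height in $h\mathbb Z$, and a bounded number of these rows meet $B$. The same holds for SE paths and columns. By FKG the probability in (6.1) is at least $e^{-CS(12n,h)}$, and Proposition 3.1(iii) proves the claim.

Consider first $E(L,\rho)$. We may assume $L\ge256$, since for smaller $L$ it suffices that $Q_{L/4}$ be initially empty. Choose an even $n_0\in[L/4,L/3]$, and put $n_{j+1}=2\lceil n_j/4\rceil$ until the first index $J$ with $n_J\le128$. Suppose that $W_{n_J}$ is empty and $G^*_{n_j}(Q_{3n_j})$ occurs for $0\le j\le J$. Applying Lemma 4.1 successively at scales $n_J,\dots,n_0$ shows that $\eta^L_\infty$ vanishes on $Q_{n_0}$. By FKG, (6.1) and (3.2),
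$$E(L,\rho)\ge c\exp\Big(-C\sum_{j\le J}\Psi(n_j)\Big)\ge e^{-C\Psi(L)}.$$

For the other three quantities we grow a void that swallows $Q_L$ whatever that box contains. Let $z=(100L,0)$ and let $N$ be the least power of two with $N\ge128L$. Let $A$ be the event that $z+W_{64}$ is empty and that
$$G_n^*\big((z+Q_{3n})\setminus Q_L\big)\quad\text{occurs for }n=64,128,\dots,N.$$
This event is independent of the configuration in $Q_L$, and as above $\mu^\rho(A)\ge e^{-C\Psi(L)}$.

On $A$, no box $z+Q_{3n}$ in this list contains an occupied NE or SE path with $n/2$ steps. For $n\le32L$ this holds because the box misses $Q_L$. For $n>32L$, the visits of such a path to $Q_L$ lie in a stretch of at most $2L$ steps, which leaves a subpath with $n/8$ steps outside $Q_L$. By Lemma 4.1, $A$ therefore forces $\eta_\infty=0$ on $z+Q_N\supset Q_{L+1}$. Hence
$$\mu^\rho(\mathcal H\not\subset Q_L)\ge\mu^\rho(A),\qquad \rho^L_\infty-\rho_\infty\ge\rho^L_\infty\,\mu^\rho(A)\ge\rho_\infty(\rho_c)\,\mu^\rho(A).$$

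Finally, let $I_x$ be the probability that $x$ is pivotal for $\eta_\infty(0)$. Conditioning on $\eta(x)$ and applying FKG to the other sites gives
$$\mathrm{Cov}(\eta_\infty(0),\eta_\infty(x))\ge\rho(1-\rho)I_x\cdot\frac{\rho_\infty}\rho.$$
Let $\theta$ be the conditional probability that the origin is frozen, given the configuration in $Q_L$. Then $1-\theta\ge\mu^\rho(A)$. The Efron–Stein inequality in the variables outside $Q_L$ yields
$$\rho(1-\rho)\sum_{x\notin Q_L}I_x\ge\mathbb E_\rho[\theta(1-\theta)]\ge\rho_\infty\,\mu^\rho(A).$$
So the fourth quantity is at least $\rho_\infty(\rho_c)^2\mu^\rho(A)$. $\square$

*Proof of (ii).* By (2.2) and Lemma 5.1,
$$\rho^t_\infty-\rho_\infty\le\rho_t-\rho_\infty=\mu^\rho(t<t_E<\infty)\le\mu^\rho(|\mathcal H|>t).$$
Both bounds now follow from (i) and (3.2). $\square$

## 7 Oriented percolation: proof of Proposition 3.1

Lemma 7.2 and the doubling argument for part (i) adapt [7] to sites. The facts on the right edge follow Durrett [14, Section 3]. All box dimensions are even. We often use that two paths in $\mathbb L$ which exchange their order must share a site.

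### 7.1 The right edge

At a stopping level $\tau$, replace the set of reached sites by the whole half-line ending at $r_\tau$. This gives
$$r_{\tau+k}\le r_\tau+r'_k,\tag{7.1}$$
where $r'$ is a copy of $r$ independent of the levels up to $\tau$. In particular $w_n$ is subadditive. We also have
$$\mathbb E_\rho r_n\ge2(\rho-p_c)n\qquad(\rho\ge p_c).\tag{7.2}$$

To see this, suppose first that $\mathbb E_{p_c}r_n<0$. By continuity, $\mathbb E_\rho\max(r_n,-R)<0$ for some $R$ and some $\rho>p_c$. Then (7.1) gives $r_{jn}\to-\infty$ almost surely. By symmetry the left edge tends to $+\infty$ along the same levels. So the origin does not percolate, a contradiction.

Next, for $1\le k\le n$ put $y=r_{k-1}+1$. All reached sites at level $k$ other than $(y,k)$ lie in $(-\infty,y-2]$. The gain in $r_n$ from occupying $(y,k)$ is thus at least the difference between the edges restarted from $(-\infty,y]$ and from $(-\infty,y-2]$. This difference has mean 2 by translation invariance. By Russo's formula, the lower right derivative of the nondecreasing function $\mathbb E_\rho r_n$ is at least $2n$, which proves (7.2).

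**Lemma 7.1.** *For $\rho\ge p_c$ we have $V(m,n)\ge cm/w_n-1$.*

*Proof.* By monotonicity take $\rho=p_c$. Let $x$ be the least even integer with $x\ge6w_{n+2}$, so that $x\le Cw_n$. By (7.2), the negative part of $r_{n+2}$ has mean at most $w_{n+2}$. Each of the events $\{r_{n+2}<-x\}$ and $\{M_{n+2}\ge x\}$ therefore has probability at most $1/6$.

The same bound holds for the event that a path within levels $2,\dots,n+2$ visits $u\le-2x$ and ends in $[-x,\infty)\times\{n+2\}$. Indeed, a half turn maps it into $\{M_{n+2}\ge x\}$.

Outside these three events, a path realizing $r_{n+2}$ crosses $[-2x,x]\times[2,n+2]$ vertically. So $V(3x,n)\ge\log2$. The lemma follows by placing disjoint copies of this box side by side. $\square$

### 7.2 A finite size criterion

**Lemma 7.2.** *There is an absolute constant $K$ such that, for even $m,n$, the inequalities $V(6m,96n)\ge K$ and $H(4m,96n)\ge K$ together imply $\rho>p_c$ and $\xi_\perp(\rho)\le Cm$.*

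*Proof.* Call a cost *large* if it is bounded below by a function of $K$ alone that tends to infinity. A bounded intersection of events with large cost has large cost. If a bounded union of increasing events has large cost, then so does one of its members.

*Step 1: there is an even $t$ such that $V(6m,48t)$ and $H(4m,t)$ are large.*

Let $J_i=[in,(i+1)n]$. Classify the horizontal crossings by the intervals $J_i$ containing their first and last levels. For some $j\in\{0,\dots,95\}$, a crossing of the strip $0\le u\le4m$ from $\{0\}\times J_i$ to $\{4m\}\times J_{i+j}$ has large cost. By translation this holds for every $i$. If $j\le1$, take $t=2n$.

Suppose $j\ge2$. Such a crossing meets any crossing of the mirrored type with the same $i$. Together they give an arc inside the strip from $\{0\}\times J_i$ to $\{0\}\times J_{i+j}$. Any path in the strip from $\{0\}\times J_0$ to $\{0\}\times J_{i+j}$ meets the arc of index $i+1$. Indeed, the arc starts on the left side while the path is running, and the path ends on the left side while the arc is running. Joining a bounded number of successive arcs shows that $V(4m,48\cdot96n)$ is large. Take $t=96n$.

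*Step 2: if $a\ge4$ is an integer and $V(6m,2s)$ and $H(am,s)$ are large, then $H((2a-3)m,2s)$ is large.*

Consider the left to right crossings of $[0,am]\times[s,2s]$ that touch the lateral sides only at their ends. Encode each by its position $g(k)$ at level $k$, extended by $0$ before its start and by $am$ after its end. The pointwise minimum of two such functions encodes another crossing. So if a crossing exists, there is a minimal one, $\Gamma$.

Condition on $\Gamma$, with function $g$ and first level $k_0$. This conditioning involves only sites of the symmetric region
$$D=\{(u,k):k\ge k_0,\ |u|\le g(k)\}.$$
A vertical crossing of $[-3m,3m]\times[0,2s]$ starts outside $D$ and ends inside it. By parity, its first site in $D$ lies on $\Gamma$ or on the mirror image of $\Gamma$.

Consider the event that $\Gamma$ is reached from the bottom of this box by a path in the box whose earlier sites are outside $D$, the state of the last site being disregarded. By symmetry and FKG it has cost at least $V(6m,2s)/2$, and it is independent of the conditioning. Hence, with large cost, there is a path $P$ that starts at level 0, stays in $|u|\le3m$ up to level $s$, and reaches $u=am$ by level $2s$.

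Require also a left to right crossing $P'$ of $[(3-a)m,3m]\times[0,s]$. Either $P$ is in $u\le(3-a)m$ at the level where $P'$ starts, or the two paths meet. In both cases $[(3-a)m,am]\times[0,2s]$ is crossed from left to right.

*Step 3: renormalization.*

Apply Step 2 with $(a,s)=(4,t),(5,2t),(7,4t),(11,8t)$. With $m'=6m$ and $n'=16t$, both $V(m',3n')$ and $H(3m',n')$ are large.

Measure widths in units of $m'$ and levels in units of $n'$. Declare $(i,j)\in\mathbb L$ *open* if:

* $[2i,2i+1]\times[2j,2j+3]$ is crossed vertically;
* $[2i,2i+3]\times[2j+2,2j+3]$ is crossed from left to right;
* $[2i-2,2i+1]\times[2j+2,2j+3]$ is crossed from right to left.

Each horizontal crossing meets the vertical crossing of $(i,j)$, and later that of $(i\pm1,j+1)$ if the latter site is open. So an infinite open path yields an infinite occupied path.

The range of dependence of this process is an absolute constant. We use the following standard consequence of [16] and the contour estimate in [14, Section 10]. If the probability of being open exceeds an absolute constant less than one, then $k$ consecutive sites of a row all fail to start an infinite open path with probability at most $e^{-ck}$.

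For $K$ large this gives $S(4m'k,\infty)\ge ck$, and hence $\xi_\perp\le Cm$. The probability of being open is continuous in $\rho$, so percolation persists at a slightly smaller density. Thus $\rho>p_c$. $\square$

**Lemma 7.3.** *Let $\rho\in[p_c,\bar\rho]$ and let $N$ be a positive multiple of 192. At least one of the following holds:*

*(A) $\rho>p_c$ and $\xi_\perp\le Cw_N$;*

*(B) $\mathbb E_\rho M_N\le Cw_N$, and $S(\ell,N)\le C(1+\ell/w_N)$ for all even $\ell$.*

*Proof.* Let $m$ be the least positive even integer with $V(6m,N)\ge K$. By Lemma 7.1, $m\le Cw_N$. If $H(4m,N)\ge K$, then Lemma 7.2 gives (A).

Assume $H(4m,N)<K$. The event $M_N\ge6mj$ requires crossings of $j$ disjoint strips of width $4m$, so its probability is at most $(1-e^{-K})^j$. Thus
$$w_N\le\mathbb E_\rho M_N\le Cm\le Cw_N.$$
We also have $V(5m,N)\le C$. For $m\ge12$ this follows from minimality, since $5m\le6(m-2)$. For $m<12$ it follows by emptying the bottom row.

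A path from level 0 to level $N$ either crosses a strip $[im,(i+4)m]$ in one of the two directions, or stays inside a strip $[im,(i+5)m]$. Taking the first crossing if there is one, the strip is within distance $5m$ of the starting point. The event defining $S(\ell,N)$ is therefore contained in a union of $C(1+\ell/m)$ increasing events of bounded cost. This proves (B). $\square$

We enlarge $C$ so that (B) always holds for $N=192$. This is possible because emptying the starting interval gives $S(\ell,n)\le C\ell$.

### 7.3 Conclusion of the proof

*Proof of (i).* We work at $p_c$, where (B) always holds. Let $n\ge194$, and let $N$ be the largest multiple of 192 with $N\le n-2$. Let $x$ be the least even integer with $x\ge2w_n$. By subadditivity, $x\le Cw_N$.

By (B), with probability at least $c$ no path joins $[-2x-2,2]\times\{2\}$ to level $N+2$. With probability at least $1/2$, the edge started from $(-\infty,-2x]$ does not reach $-x$ by level $n$. Both events are decreasing, and together they force $r_n\le-x$. So $\mu^{p_c}(r_n\le-x)\ge c$.

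Applying (7.1) when the edge first hits $x$ gives
$$\mathbb E_{p_c}(M_n-x)^+\le\mu^{p_c}(M_n\ge x)\,w_n\le w_n/2.$$
Hence $\mathbb E_{p_c}\min(M_n,x)\ge w_n/2$. Applying (7.1) at level $n$ gives, with an independent copy $M_n'$,
$$M_{2n}\le\max(M_n,\,r_n+M_n')\le M_n+M_n'-\min(M'_n,x)\mathbf 1_{\{r_n\le-x\}}.$$
Thus $w_{2n}\le(2-c)w_n$. Iteration and monotonicity yield the upper bound.

For the lower bound, let $N$ be a multiple of 192 and let $k\ge1$. By Lemma 7.1 there is $m\le Cw_{2kN}$ with $V(m,2kN)\ge\log2$. A vertical crossing of this box crosses $k$ disjoint slabs of height $N$, so $1/2\le(1-e^{-S(m,N)})^k$. By (B),
$$\log k\le S(m,N)\le C(1+w_{2kN}/w_N).$$
For a fixed large $k$ this gives $w_{2kN}\ge2w_N$, and we iterate.

*Proof of (ii).* By (7.2) and (i), alternative (B) implies $2\delta N\le CN^{1-\varepsilon}$. For $\rho>p_c$, (A) therefore holds at some $N\le C\delta^{-1/\varepsilon}$. Since $w_N\le N$, this proves the upper bound.

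The event defining $S(\ell,N)$ depends on at most $CN(\ell+N)$ sites. Raising the density from $p_c$ to $\rho$ therefore increases its cost by at most $C\delta N(\ell+N)$. Use (B) at $p_c$, divide by $\ell$, and let $\ell\to\infty$. We get
$$1/\xi_\perp(\rho)\le C/w_N+C\delta N.$$
For $\delta=0$ let $N\to\infty$. For $\delta>0$ take $N$ of order $\delta^{-1/2}$, which gives the lower bound after decreasing $\varepsilon$.

*Proof of (iii).* For the bound on $S$, the case $n<192$ follows from $S(m,n)\le Cm$. Otherwise let $N\le n$ be the largest multiple of 192 at which (B) holds. Since $m\ge n\ge w_N$,
$$S(m,n)\le S(m,N)\le Cm/w_N.$$
If $N>n-192$, then $w_n\le2w_N$. If not, (A) holds at $N+192\le2N$, and so $\xi_\perp\le Cw_N$. In both cases $1/w_N\le C\Psi(n)/n$, as required.

For the bound on $V$, Lemma 7.1 gives $V(n,8n)\ge cn/w_n-1$. It remains to prove
$$V(n,8n)\ge cn/\xi_\perp-C.\tag{7.3}$$
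By (i) and continuity, there are $n_1$ and $\rho_1\in(p_c,\bar\rho]$ with $\mathbb E_\rho M_{n_1}\le n_1/100$ for $\rho\le\rho_1$. By (7.1), $M_{8n}$ is dominated by a sum of $\lceil8n/n_1\rceil$ independent copies of the bounded variable $M_{n_1}$. Hoeffding's inequality gives $\mu^\rho(M_{8n}\ge n/4)\le Ce^{-cn}$ for $\rho\le\rho_1$.

Suppose that the middle third of $[0,n]\times\{0\}$ is connected to infinity, and that neither of its edges advances by $n/4$ up to level $8n$. Then the box is crossed vertically. By (3.1) and the bound $1/\xi_\perp\le C$,
$$e^{-V(n,8n)}\le Ce^{-n/(3\xi_\perp)}+Ce^{-cn}\le Ce^{-cn/\xi_\perp}.$$
This is (7.3) for $\rho\le\rho_1$. For $\rho\in[\rho_1,\bar\rho]$, monotonicity and $\xi_\perp(\rho_1)<\infty$ give $V(n,8n)\ge cn-C$, which again implies (7.3). $\square$

## 8 The related Kinetically Constrained Spin Model

In the stochastic version of the model [1], each site that is not blocked is resampled at rate one, becoming occupied with probability $\rho$. This dynamics is reversible with respect to $\mu^\rho$. Let $\sigma_t$ be the stationary process, with $\sigma_0=\eta$. The Edwards–Anderson parameter and the four-point susceptibility are
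$$q(\rho)=\lim_{t\to\infty}\mathrm{Cov}(\sigma_0(0),\sigma_t(0)),\qquad \chi_4(t,\rho)=\sum_x\mathrm{Cov}\big(\sigma_0(0)\sigma_t(0),\ \sigma_0(x)\sigma_t(x)\big).$$
It is known that $q=0$ below $\rho_c$ [1].

**Theorem 8.1.** *The function $q$ is positive and infinitely differentiable on $[\rho_c,1)$. The function $\chi_4(t,\rho)$ is bounded uniformly over $t\ge0$ and $\rho\in[\rho_c,1)$.*

*Proof.* An allowed flip does not change the final configuration of the automaton. Hence $\mathcal H$ is conserved and frozen sites never flip. By (2.1), if $x\in\mathcal H$ and $A\in\mathcal I_x$ is empty, then $A\subset\mathcal H$. So the process in the hole evolves as if all other sites were kept filled.

The hole is almost surely finite by Lemma 5.2. For a finite set $B\ni0$, let $\Omega_B$ be the set of configurations on $B$ that the automaton empties when the complement is kept filled. On $\{\mathcal H=B\}$, the process in $B$ is an irreducible reversible chain on $\Omega_B$. Given $\eta$, the mean of $\sigma_t(0)$ thus converges to $m_{\mathcal H}$, where
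$$m_B(\rho)=\mu^\rho(\eta(0)=1\mid\Omega_B),\qquad m_\emptyset=1.$$
By reversibility, $q=\mathrm{Var}(m_{\mathcal H})\ge(1-\rho)^2\rho_\infty>0$.

We have $\mathbb E_\rho m^2_{\mathcal H(\eta^0)}=\rho$. Lemma 5.1 therefore gives
$$q+\rho^2=\rho+\sum_{L\ge1}\ \sum_{\eta\in\{0,1\}^{Q_L}}\mu^\rho(\eta)\Big(m^2_{\mathcal H(\eta^L)}-m^2_{\mathcal H(\eta^{L-1})}\Big),$$
where only configurations with $\mathcal H(\eta^L)\not\subset Q_{L-1}$ contribute.

On $[\rho_c,\bar\rho]$, every event $D$ depending on $Q_L$ satisfies $|\partial_\rho^k\mu^\rho(D)|\le C_kL^{2k}\mu^\rho(D)$. The quotient rule then gives $|\partial^k_\rho m_B|\le C_kL^{2k}$ for $B\subset Q_L$. By Lemma 5.2, the $k$-th derivative of the $L$-th term is at most $C_kL^{2k}e^{-cL^\varepsilon}$ in absolute value. This is summable and $\bar\rho$ is arbitrary, so $q$ is smooth.

Finally, let $k$ be the largest integer with $2k<\|x\|$. Run the processes in $Q_k$ and $x+Q_k$ with filled boundary conditions, using the same initial states, clocks and resampling variables as $\sigma$. These two processes are independent. Each agrees with $\sigma$ at the centre of its box for all times, unless the hole of that centre leaves the box. By monotonicity and Lemma 5.2 at $\rho_c$, the term of $\chi_4$ indexed by $x$ is at most $Ce^{-c\|x\|^\varepsilon}$ in absolute value, uniformly in $t$ and $\rho\ge\rho_c$. $\square$

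## References

[1] C. Toninelli, G. Biroli, A new class of cellular automata with a discontinuous glass transition, *J. Stat. Phys.* 130 (2008), 83–112; arXiv:0709.0378.

[2] C. Toninelli, G. Biroli, D. S. Fisher, Jamming percolation and glass transitions in lattice models, *Phys. Rev. Lett.* 96 (2006), 035702; and Reply, *Phys. Rev. Lett.* 98 (2007), 129602.

[3] G. Biroli, C. Toninelli, Spiral model, jamming percolation and glass-jamming transitions, *Eur. Phys. J. B* 64 (2008), 567–572.

[4] J. Chalupa, P. L. Leath, G. R. Reich, Bootstrap percolation on a Bethe lattice, *J. Phys. C* 12 (1979), L31–L35.

[5] J. M. Schwarz, A. J. Liu, L. Q. Chayes, The onset of jamming as the sudden emergence of an infinite $k$-core cluster, *Europhys. Lett.* 73 (2006), 560–566.

[6] M. Jeng, J. M. Schwarz, Force-balance percolation, *Phys. Rev. E* 81 (2010), 011134; arXiv:0806.1552.

[7] H. Duminil-Copin, V. Tassion, A. Teixeira, The box-crossing property for critical two-dimensional oriented percolation, *Probab. Theory Related Fields* 171 (2018), 685–708.

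[8] I. Hartarsky, $\mathcal U$-bootstrap percolation: critical probability, exponential decay and applications, *Ann. Inst. H. Poincaré Probab. Statist.* 57 (2021), 1255–1280.

[9] R. H. Schonmann, On the behavior of some cellular automata related to bootstrap percolation, *Ann. Probab.* 20 (1992), 174–193.

[10] M. Aizenman, J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988), 3801–3813.

[11] L. Russo, A note on percolation, *Z. Wahrsch. Verw. Gebiete* 43 (1978), 39–48.

[12] R. H. Schonmann, S. B. Shlosman, Wulff droplets and the metastable relaxation of kinetic Ising models, *Comm. Math. Phys.* 194 (1998), 389–462.

[13] S. N. Isakov, Nonanalytic features of the first order phase transition in the Ising model, *Comm. Math. Phys.* 95 (1984), 427–443.

[14] R. Durrett, Oriented percolation in two dimensions, *Ann. Probab.* 12 (1984), 999–1040.

[15] R. Durrett, R. H. Schonmann, N. I. Tanaka, Correlation lengths for oriented percolation, *J. Stat. Phys.* 55 (1989), 965–979.

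[16] T. M. Liggett, R. H. Schonmann, A. M. Stacey, Domination by product measures, *Ann. Probab.* 25 (1997), 71–95.
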